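\documentclass[aps,prl,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Var}{Var}
\newcommand{\FF}{\mathrm{FF}}

\begin{document}

\title{A sharp limit on confusing head-on and precessing black-hole mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Injections into a single detector have shown that head-on collisions of intermediate-mass black holes can be mistaken for precessing quasi-circular mergers. We bound this confusion in an arbitrary network, for all masses and signal-to-noise ratios, without a waveform model for the collision. Our results hold for dominant-mode templates twisted up in the frequency domain and placed at the true sky position. For any non-spinning head-on collision, a precessing template leaves at least a fraction $\sech^2[\arsinh K+\ln(1/\alpha)]$ of the squared residual of the best non-precessing fit. Here $\alpha$ is the relative sensitivity to the second polarisation, and $K$ measures how far the orbital axis of the template travels in band. For $\alpha=1$, confusion at the level of maximum likelihoods requires $K>1$, and no precession, however fast, removes more than one fifth of the mismatch in spectral amplitude. Both constants are optimal among linearly polarised signals. No such limit exists in a single detector. A more general bound covers spinning collisions and eccentric mergers.
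\end{abstract}

\maketitle

\paragraph*{\textbf{Introduction.--}}

The heaviest binary black holes seen by LIGO, Virgo and KAGRA, such as GW190521 \cite{GW190521} and GW231123 \cite{GW231123}, spend only a few cycles in band. Their origin is therefore hard to establish. GW190521 has been interpreted as a precessing quasi-circular merger \cite{GW190521}, an eccentric merger \cite{Gayathri,Jan}, a dynamical capture \cite{Gamba} and a head-on collision of Proca stars \cite{Proca}. The choice affects the inferred distance, and with it whether the components lie in the pair-instability mass gap.

Calder\'on Bustillo, Sanchis-Gual, Torres-Forn\'e and Font \cite{CB} identified one source of this ambiguity. They injected four simulated head-on collisions (HOCs) into one Advanced LIGO detector. At signal-to-noise ratios (SNRs) of 15 and 25, the signals passed for precessing binaries when the total mass lay in $(125,300)M_\odot$ and $(200,440)M_\odot$, respectively. Precession dims the last inspiral cycles of the template, and so imitates a source that has none.

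Later studies have mapped related degeneracies by further injections. They have examined the role of signal duration \cite{RGL} and inclination \cite{Tibrewal}, found spurious precession in eccentric signals \cite{Jan}, and exposed it with unmodelled reconstructions at SNR $\simeq35$ \cite{Bhaumik}. The evidence for precession in GW190521 has been traced to a quiet pre-merger cycle \cite{Miller}. On the geometric side, the amplitude is known to drop when the orbital axis passes a null of the detector response \cite{Singh}, and the visibility of precession depends on which polarisation is observed \cite{Green}. The two polarisations together encode the orbital axis \cite{OShaughnessy} and allow the co-precessing waveform to be reconstructed \cite{Kawaguchi}. To our knowledge, however, there is no bound on how well precession can imitate a collision.

In this \textit{Letter} we prove such bounds. They follow from one inequality: precession can modulate one linear polarisation only by radiating into the other. A single detector can miss this second polarisation. In a network it leaves a residual, which limits the improvement of the fit.

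\paragraph*{\textbf{Results.--}}

As in Ref.~\cite{CB}, we use zero-noise signals and fix the sky position to the true one. A wave $h=(h_+,h_\times)$ has squared SNR
\begin{equation}
\|h\|^2=\int h^\dagger G\,h\,df,\qquad
G_{AB}=4\sum_k\frac{F^k_AF^k_B}{S_k(f)},
\end{equation}
where $F^k_A$ and $S_k$ are the antenna patterns and noise spectrum of detector $k$. Let $\lambda_1\ge\lambda_2$ be the eigenvalues of $G$. The alignment factor \cite{Klimenko}, which we write as $\alpha=\sqrt{\lambda_2/\lambda_1}$, vanishes for one detector. We call a network with $\alpha=1$ \textit{balanced}. In the main text the noise curves share a common shape, so that $\alpha$ is constant. The Supplementary Material removes this restriction and contains all proofs.

We consider templates built by twisting up a dominant-mode waveform $a(f)$, which we call the \textit{carrier}. This construction underlies {\tt IMRPhenomPv2}, used in Ref.~\cite{CB}, and {\tt IMRPhenomXP} \cite{Hannam,Pratten}. It gives
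\begin{equation}
h_+=a\,(u^4+v^4),\qquad h_\times=-ia\,(u^4-v^4),
\label{eq:twist}
\end{equation}
with
\begin{equation}
u=\cos\tfrac{\iota}{2}\,e^{i(\gamma+\psi)/2},\qquad
v=\sin\tfrac{\iota}{2}\,e^{i(\gamma-\psi)/2}.
\end{equation}
The Euler angles $(\psi,\iota,\gamma)$ orient the co-precessing frame relative to the line of sight. They obey the minimal-rotation condition $\gamma'=-\psi'\cos\iota$ \cite{Boyle}, where primes denote $d/df$. The path of the orbital axis is otherwise arbitrary, so the theorems do not depend on any precession equations. Distance, time and phase are included in $a$.

Let $s(f)$ be the arc length travelled by the axis, and let $d\mu\propto G_{++}|a|^2df$ be the normalised distribution of the carrier's squared SNR. We define $K^2$ as four times the Poincar\'e constant of $\mu$ in the variable $s$ [see Eq.~\eqref{eq:Kdef}]. With $F(f)$ the cumulative distribution of $\mu$, one integral bounds it:
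\begin{equation}
K^2\le4\int\frac{F(1-F)}{F'}\,s'^2\,df .
\label{eq:Kint}
\end{equation}
If $d\mu/ds$ is unimodal and the axis travels at most an angle $\ell$ on either side of its peak, then
\begin{equation}
K\le4\ell/\pi .
\label{eq:Kuni}
\end{equation}

For a signal $d$ of SNR $\rho$, the least residual over a template family satisfies $\Delta^2=\rho^2(1-\FF^2)$, where $\FF$ is the fitting factor. A subscript P denotes the precessing family. A subscript A denotes the same carriers at arbitrary fixed orientation, which for a strict twisting-up model is the aligned-spin family. We say that a template $h$ \textit{confuses} the signal if
\begin{equation}
\Delta_{\rm A}^2-\|d-h\|^2>10\quad\text{and}\quad\|d-h\|^2<10 .
\label{eq:conf}
\end{equation}
It then beats every non-precessing fit by more than 5 in log-likelihood, and trails the true waveform by less than 5. These are the thresholds of Ref.~\cite{CB}. That work evaluated the first with sampled evidences and the second with maximum likelihoods. We use likelihoods for both.

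The only property of the collision that we need is a symmetry. A non-spinning HOC is invariant under reflection in every plane containing its axis. One such plane contains the line of sight, and in a basis adapted to it the reflection reverses $h_\times$. Hence
\begin{equation}
d=(b(f),0)
\label{eq:lin}
\end{equation}
in full general relativity, for every mass ratio, collision speed and viewing angle. The same holds for spins normal to the plane of motion when the observer lies in that plane.

\medskip
\noindent\textbf{Theorem 1.} \textit{Let $d$ have the form \eqref{eq:lin} and let $\alpha>0$. Every template \eqref{eq:twist} satisfies}
\begin{equation}
\|d-h\|^2\ \ge\ \Delta_{\rm A}^2\,
\sech^2\!\Big(\arsinh K+\ln\frac1\alpha\Big).
\label{eq:main}
\end{equation}
\textit{The factor is optimal for $\alpha=1$ and every $K$, where it equals $1/(1+K^2)$. It is also optimal for every $\alpha$ as $K\to0$, where it equals $4\alpha^2/(1+\alpha^2)^2$.}
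\medskip

Optimality refers throughout to the class of all linearly polarised signals and all paths of the axis. The conditions \eqref{eq:conf} together imply $\|d-h\|^2<\Delta_{\rm A}^2/2$. Comparing this with Eq.~\eqref{eq:main} eliminates both the signal and its loudness.

\medskip
\noindent\textbf{Corollary.} \textit{Whatever the mass and SNR of a signal \eqref{eq:lin}, a template can confuse it only if}
\begin{equation}
K>K_*(\alpha)=\frac12\Big[(\sqrt2+1)\,\alpha-\frac{\sqrt2-1}{\alpha}\Big].
\label{eq:Kstar}
\end{equation}

The threshold is positive for $\alpha>\sqrt2-1$ and reaches $K_*=1$ in a balanced network (Table~\ref{tab}). There, by Eq.~\eqref{eq:Kuni}, a unimodal template must move its axis through more than $45^\circ$ on one side of its peak.

\begin{table}[b]
\begin{tabular}{l|cccc}
$\alpha$ & 1 & 0.8 & 0.6 & 0.3\\ \hline
$K_*(\alpha)$ & 1 & 0.71 & 0.38 & $<0$\\
SNR factor at $K=1$ & 1.41 & 1.67 & 2.14 & 4.09
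\end{tabular}
\caption{The threshold \eqref{eq:Kstar}, and the factor multiplying $\rho_{\rm A}$ in Eq.~\eqref{eq:snr}.}
\label{tab}
\end{table}

The mechanism found in Ref.~\cite{CB} acts on the amplitude. We can bound it with no restriction on $K$. Define the amplitude overlap
\begin{equation}
\mathcal A=\frac{\int G_{++}|a||b|\,df}
{\big(\int G_{++}|a|^2df\int G_{++}|b|^2df\big)^{1/2}} .
\end{equation}
Without precession, the difference in spectral shape alone costs a squared residual $\rho^2(1-\mathcal A^2)$.

\medskip
\noindent\textbf{Theorem 2.} \textit{For a signal \eqref{eq:lin} and arbitrary Euler angles, even without minimal rotation,}
\begin{equation}
\|d-h\|^2\ \ge\ \tfrac45\,\alpha^2\rho^2(1-\mathcal A^2).
\label{eq:amp}
\end{equation}
\textit{The constant $4/5$ is optimal for $\alpha=1$.}
\medskip

Both bounds vanish in the setting of Ref.~\cite{CB}, and they must.

\medskip
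\noindent\textbf{Proposition.} \textit{In a single detector, any signal is a limit of templates \eqref{eq:twist} whose carriers are multiples of any prescribed $a$, and whose path length and $K$ tend to zero.}
\medskip

The paths in this construction stay near a null of the detector, and need not solve the spin-precession equations. Any limit on the confusion in one detector must therefore come from those equations or from priors. In a network the geometry imposes one.

The three spinning collisions of Ref.~\cite{CB} were viewed face-on, and need not obey Eq.~\eqref{eq:lin}. To cover them, let $d$ be any signal whose circular components $d_{R,L}=(d_+\pm id_\times)/2$ are continuously differentiable and nonzero in band. Define its own carrier $g$, up to a constant phase, by
\begin{align}
&|g|=\big(\sqrt{|d_R|}+\sqrt{|d_L|}\big)^2,\quad
x=\sqrt{|d_R/g|},\nonumber\\
&(\arg g)'=x\,(\arg d_R)'+(1-x)(\arg d_L)'.
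\label{eq:g}
\end{align}
Then $d$ itself has the form \eqref{eq:twist}, with carrier $g$ and a path of some arc length $s_0(f)$. The idea of such a reconstruction is due to Refs.~\cite{OShaughnessy,Kawaguchi}. We prove that it is stable, so that precession cannot hide a difference between carriers. Put $m=\min(x,1-x)$.

\medskip
\noindent\textbf{Theorem 3.} \textit{For $\alpha>0$, every template \eqref{eq:twist} satisfies}
\begin{align}
\|d-h\|^2&\ge\frac{2}{1+K_0^2}\,\min_{c\in\mathbb C}\int m^3\lambda_2\,|g-ca|^2df,
\label{eq:gen}\\
\|d-h\|^2&\ge2\int m^4\lambda_2\,(|g|-|a|)^2df .
\label{eq:genamp}
\end{align}
\textit{Here $K_0$ is defined like $K$, with weight $m^3\lambda_2$ in place of $G_{++}$ and length $s+s_0$ in place of $s$. Some path gives $h=d$ if and only if $a$ equals $g$ up to a constant phase.}
\medskip

For example, an eccentric aligned-spin merger has constant polarisation when only its positive-frequency $(2,2)$ mode is kept. At inclination $\iota_0$, with $C=|\cos\iota_0|<1$, Eq.~\eqref{eq:gen} gives
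\begin{equation}
1-\FF_{\rm P}^2\ge
\frac{\alpha^2(1-C)^3\,(1-\FF_{\rm A}^2)}{(1+6C^2+C^4)(1+K^2)},
\label{eq:ecc}
\end{equation}
where $K$ is now the supremum over the template family. The guarantee is strongest edge-on and disappears face-on.

\paragraph*{\textbf{Astrophysical implications.--}}

First, Theorem 1 gives an SNR that suffices to discard a quasi-circular origin. Non-precessing templates have $\Delta_{\rm A}^2>10$ once $\rho$ exceeds $\rho_{\rm A}=[10/(1-\FF_{\rm A}^2)]^{1/2}$. All precessing templates up to a given $K$ fail the same test once
\begin{equation}
\rho>\rho_{\rm A}\cosh\!\Big(\arsinh K+\ln\frac1\alpha\Big).
\label{eq:snr}
\end{equation}
For a signal \eqref{eq:lin}, $\FF_{\rm A}$ is the same in the network as in one detector with the same noise shape. A single-detector, non-precessing fit thus bounds the outcome of a precessing network analysis. For instance, any such signal that meets Eq.~\eqref{eq:conf} in one detector at SNR 15 has $\rho_{\rm A}<15$. At SNR 25, a balanced network rejects every template with $K\le4/3$.

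Second, Theorem 2 limits how much inspiral can be hidden. Suppose that some frequency range holds fractions $\sin^2\theta_a$ and $\sin^2\theta_b$ of the squared SNR of the carrier and of the collision, with both angles in $[0,\pi/2]$. The Cauchy--Schwarz inequality on that range and on its complement gives $\mathcal A\le\cos(\theta_a-\theta_b)$, so
\begin{equation}
\|d-h\|^2\ge\tfrac45\,\alpha^2\rho^2\sin^2(\theta_a-\theta_b).
\end{equation}
If the collision is silent in that range, a balanced network rejects every carrier with more than $5.6\%$ of its squared SNR there at $\rho=15$, or $2\%$ at $\rho=25$, however it precesses.

Third, the threshold $K=1$ appears to lie in the relevant range, although what follows is only an estimate. For one spin at separation $r$, the leading-order equations are $\dot s=(2+3/2q)\chi_pm_1^2/r^3$ and $\dot r=-64m_1m_2M/(5r^3)$, where $q=m_1/m_2$ \cite{ACST}. They give
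\begin{equation}
s(f)={\rm const}-\tfrac{5}{128}(4q+3)\,\chi_p\,(\pi Mf)^{-2/3}.
\end{equation}
Reference \cite{CB} tabulates a false precessing fit with median redshifted mass $246M_\odot$, $q=3.70$ and $\chi_p=0.37$. For this mass, $(\pi Mf)^{-2/3}$ equals $5.57$, $3.51$, $2.68$ and $0.64$ at 20, 40, 60 and 512 Hz. If $d\mu/ds$ has a single peak between 40 and 60 Hz, then $\ell\lesssim0.75$ over the whole band and $K\lesssim0.95$. The same estimate for $q=5$ and $\chi_p=1$ is 3.5 times larger, so we do not claim that every template in a standard prior has $K\le1$.

\paragraph*{\textbf{Conclusions.--}}

The confusion between head-on and precessing mergers is limited by the sensitivity to the second polarisation and by the distance that the orbital axis travels in band. For non-spinning collisions and templates with $K\le K_*(\alpha)$, the range of confusable masses is empty at every SNR. For larger $K$, precession raises the SNR needed to reject a quasi-circular origin by at most the factor in Eq.~\eqref{eq:snr}.

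These bounds do not identify a collision that non-precessing templates already fit, as happens at the highest masses \cite{CB}. Nor do they settle GW190521 or GW231123, whose SNR came mostly or wholly from the two nearly aligned LIGO detectors. They become stronger as differently oriented detectors reach comparable sensitivity. Global bounds for templates with higher harmonics, or with mode asymmetries in the co-precessing frame, remain open.

\section*{Supplementary Material}

\paragraph*{\textbf{Analysis details.}}

The band is a compact interval. On it, $G$ is continuous, $a$ is continuous and nonzero, and $(u,v)$ is absolutely continuous. Except in the Proposition, $G$ is positive definite. We write $h=aR$, with $R_+=u^4+v^4$ and $R_\times=-i(u^4-v^4)$. For a scalar function and a weight $w$, we put $\|\phi\|_w^2=\int w|\phi|^2df$.

Given $d\mu\propto w|a|^2df$, we define $K$ as the least constant for which
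\begin{equation}
|\phi'|\le2s'|\zeta|\ \Longrightarrow\
\Var_\mu\phi\le K^2\!\int|\zeta|^2d\mu
\label{eq:Kdef}
\end{equation}
for all absolutely continuous $\phi$ and measurable $\zeta$. Unless stated otherwise, $w=G_{++}$. An equivalent form of the conclusion is
\begin{equation}
\min_{c\in\mathbb C}\|a\phi-ca\|_w\le K\|a\zeta\|_w .
\label{eq:Kuse}
\end{equation}

To prove Eq.~\eqref{eq:Kint}, note that for $f_1<f_2$ the Cauchy--Schwarz inequality gives
\begin{equation}
|\phi(f_2)-\phi(f_1)|^2\le4\int_{f_1}^{f_2}\frac{s'^2}{F'}df\int|\zeta|^2d\mu .
\end{equation}
Integrate over $f_1<f_2$ against $d\mu\,d\mu$. The left side becomes $\Var_\mu\phi$. On the right, the pairs that enclose a given $f$ have measure $F(1-F)$.

To prove Eq.~\eqref{eq:Kuni}, let $s_*$ be the peak. Each nonempty set $J_t=\{s:d\mu/ds>t\}$ is an interval containing $s_*$. Wirtinger's inequality with one fixed endpoint, applied on each side of $s_*$, gives
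\begin{equation}
\int_{J_t}|\phi-\phi(s_*)|^2ds\le\Big(\frac{2\ell}{\pi}\Big)^2\int_{J_t}\Big|\frac{d\phi}{ds}\Big|^2ds .
\end{equation}
Now integrate over $t>0$ and use $|d\phi/ds|\le2|\zeta|$.

\paragraph*{\textbf{Modulation requires the second polarisation.}}

Direct differentiation gives $\bar uu'+\bar vv'=\tfrac i2(\gamma'+\psi'\cos\iota)$. Under minimal rotation this vanishes, and $4(|u'|^2+|v'|^2)=\iota'^2+\psi'^2\sin^2\iota=s'^2$. Hence, for some complex $\epsilon(f)$,
\begin{equation}
u'=-\epsilon\bar v,\qquad v'=\epsilon\bar u,\qquad|\epsilon|=s'/2 .
\label{eq:hor}
\end{equation}
For any complex numbers $u$ and $v$, normalised or not,
\begin{multline}
|u^4-v^4|^2-|v^3\bar u-u^3\bar v|^2\\
=(|u|^2-|v|^2)(|u|^6-|v|^6)\ge0,
\label{eq:alg}
\end{multline}
because both squares contain the same cross term $-2\,{\rm Re}(\bar u^4v^4)$. Equation \eqref{eq:hor} gives $R_+'=4\epsilon(v^3\bar u-u^3\bar v)$. Therefore
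\begin{equation}
|R_+'|\le2s'\,|R_\times| .
\label{eq:key}
\end{equation}
This controls both amplitude and phase modulation, at every orientation and for any opening angle.

\paragraph*{\textbf{Proof of Theorem 1.}}

Let $D=\min_c\|b-ca\|_w$. Each wave $(ca,0)$ is a non-precessing edge-on template, so $D\ge\Delta_{\rm A}$. For a common noise shape, the part of $b$ orthogonal to $a$ survives any constant choice of $R$. Then $\Delta_{\rm A}=\inf_aD$, which shows that $\FF_{\rm A}$ does not depend on the network geometry.

We now allow arbitrary noise curves. Define
\begin{equation}
\Gamma=\max_f\frac{|G_{+\times}|}{\sqrt{G_{++}G_{\times\times}}},\qquad
k=K\max_f\sqrt{\frac{G_{++}}{G_{\times\times}}},
\end{equation}
and put $X=\|b-h_+\|_w$ and $Y^2=\int G_{\times\times}|h_\times|^2df$. By Eq.~\eqref{eq:key}, we may use Eq.~\eqref{eq:Kuse} with $\phi=R_+$ and $\zeta=R_\times$. The triangle inequality then gives
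\begin{equation}
D\le X+K\|h_\times\|_w\le X+kY .
\end{equation}
The cross term in the network norm has modulus at most $2\Gamma XY$, so
\begin{equation}
\|d-h\|^2\ge(X-\Gamma Y)^2+(1-\Gamma^2)Y^2 .
\label{eq:quad}
\end{equation}
Writing $X+kY=(X-\Gamma Y)+(k+\Gamma)Y$ and applying the Cauchy--Schwarz inequality, we obtain
\begin{equation}
\|d-h\|^2\ge D^2\Big[1+\frac{(k+\Gamma)^2}{1-\Gamma^2}\Big]^{-1}.
\label{eq:anynet}
\end{equation}
This is the bound for a general network. It excludes confusion whenever $k+\Gamma\le\sqrt{1-\Gamma^2}$.

For a common noise shape, $\hat G=G/\sqrt{\det G}$ is constant, with eigenvalues $e^{\pm\delta}$ and $\delta=\ln(1/\alpha)$. For some angle $\vartheta$ set by the polarisation of the signal, $\hat G_{++}=\cosh\delta+\sinh\delta\cos\vartheta$ and $\hat G_{+\times}=\sinh\delta\sin\vartheta$. Thus
\begin{align}
\frac{k+\Gamma}{\sqrt{1-\Gamma^2}}&=K\hat G_{++}+|\hat G_{+\times}|\nonumber\\
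&\le K\cosh\delta+\sqrt{1+K^2}\,\sinh\delta\nonumber\\
&=\sinh(\arsinh K+\delta),
\end{align}
which proves Eq.~\eqref{eq:main}. The factor there is below $1/2$ exactly when $\arsinh K+\delta>\ln(1+\sqrt2)$, which is Eq.~\eqref{eq:Kstar}. Optimality is shown below.

\paragraph*{\textbf{Proof of Theorem 2.}}

Put $p=\tfrac12\cos^2\iota\in[0,\tfrac12]$. Then
\begin{align}
|R_+|&\le|u|^4+|v|^4=\tfrac12+p,\nonumber\\
|R_+|^2+|R_\times|^2&=2(|u|^8+|v|^8)=(\tfrac12+p)^2+2p .
\end{align}
Let $E=|b|-|a|/2$. Since $2p\ge4p^2$, at each frequency
\begin{align}
|b-h_+|^2+|h_\times|^2&\ge(E-p|a|)^2+2p|a|^2\nonumber\\
&\ge(E-p|a|)^2+4p^2|a|^2\nonumber\\
&\ge\tfrac45E^2 .
\end{align}
The last step minimises over the real variable $p|a|$. For arbitrary noise curves it follows that
\begin{equation}
\|d-h\|^2\ge\tfrac45\int\lambda_2\,(|b|-|a|/2)^2df .
\end{equation}
Equation \eqref{eq:amp} follows from $\lambda_2\ge\alpha^2G_{++}$ and $\min_c\||b|-c|a|\|_w^2=\rho^2(1-\mathcal A^2)$.

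\paragraph*{\textbf{Optimality in a balanced network.}}

Take $\alpha=1$ and a family with one carrier, up to complex multiples, normalised to $\|a\|_w=1$.

For Theorem 1, let $\iota=\pi/2$, $\gamma=0$ and $\psi=s\in[0,\pi/2]$, so that $R=\tfrac12(\cos2s,\sin2s)$. For any $n>-1$, choose $s(f)$ such that $d\mu\propto\sin^n(2s)\,ds$. The Neumann eigenfunctions for this weight are the Jacobi polynomials in $\cos2s$ with both indices $(n-1)/2$. They are complete and have eigenvalues $4j(j+n)$, $j=0,1,\dots$. Hence $K^2=1/(n+1)$, which takes every positive value.

The signal $b=a\cos2s$ is orthogonal to $a$, so $\Delta_{\rm A}=\rho$. Its squared overlap with $aR$ is $\int\cos^22s\,d\mu=1/(n+2)$. The best multiple of $aR$ therefore leaves
\begin{equation}
\|d-h\|^2=\frac{n+1}{n+2}\,\rho^2=\frac{\Delta_{\rm A}^2}{1+K^2}.
\end{equation}
After rescaling, this signal meets Eq.~\eqref{eq:conf} when $10(1+K^{-2})<\rho^2<10(1+K^2)$. This range is nonempty for every $K>1$, so $K_*(1)=1$ cannot be raised.

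For Theorem 2, let $\psi=\gamma=0$. Take $\iota=0$ and $b=3a$ on an interval of $\mu$-measure $\eta$, and $\iota=\pi/2$ and $b=a/2$ elsewhere. The jumps can be smoothed on sets of arbitrarily small measure. Then $\|d-aR\|^2=5\eta$, while $\rho^2(1-\mathcal A^2)=\tfrac{25}{4}\eta(1-\eta)$. The ratio tends to $4/5$ as $\eta\to0$.

\paragraph*{\textbf{Weak precession and the single detector.}}

For a continuously differentiable complex $z(f)$ and small $\eta>0$, set
\begin{equation}
(u,v)=\frac{e^{i\theta}\,(1+i\eta z,\ 1-i\eta z)}{\sqrt{2(1+\eta^2|z|^2)}} .
\end{equation}
Minimal rotation holds if $\theta'=-\eta^2\,{\rm Im}(\bar zz')/(1+\eta^2|z|^2)$. Let $\theta$ vanish at the lower end of the band. Then, uniformly in $f$,
\begin{equation}
R_+=\tfrac12+O(\eta^2),\qquad R_\times=2\eta z+O(\eta^3).
\end{equation}
Also $s'=O(\eta)$, and so $K=O(\eta)$ by Eq.~\eqref{eq:Kint}.

For one detector, choose axes in which $F_+=0$, and take the weight in $\mu$ proportional to the inverse noise spectrum. The template with carrier $a/(2\eta)$ has $h_\times\to az$. Functions of the form $az$ are dense among signals of finite SNR. This proves the Proposition.

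For $\alpha>0$, take $b=a(\tfrac12+\eta z_0)$ with $z_0$ smooth, not identically zero, and $\int z_0\,d\mu=0$. Put $z=G_{+\times}z_0/(2G_{\times\times})$. Then $D=\eta\|az_0\|_w$ and
\begin{equation}
d-aR=\eta\,az_0\,(1,\,-G_{+\times}/G_{\times\times})+O(\eta^2).
\end{equation}
Hence $\|d-aR\|^2/D^2\to1-\Gamma^2$. For $\vartheta=\pi/2$ this equals $\sech^2\delta$, which proves the last claim of Theorem 1.

\paragraph*{\textbf{Proof of Theorem 3.}}

Put $y=1-x$, so that $|d_R|=|g|x^2$ and $|d_L|=|g|y^2$. With continuous arguments, define
\begin{align}
u_0&=\sqrt x\,e^{i(\arg d_R-\arg g)/4},\nonumber\\
v_0&=\sqrt y\,e^{i(\arg d_L-\arg g)/4}.
\end{align}
Then $d_R=gu_0^4$ and $d_L=gv_0^4$. Equation \eqref{eq:g} gives $\bar u_0u_0'+\bar v_0v_0'=0$, so $(u_0,v_0)$ obeys Eq.~\eqref{eq:hor} with speed $s_0'$. Let $\hat u=u/u_0$, $\hat v=v/v_0$, $U=\hat u^4$ and $V=\hat v^4$, and define
\begin{equation}
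P=xU+yV,\qquad Q=\sqrt{xy}\,(U-V).
\end{equation}
Differentiating $P=u^4\bar u_0/u_0^3+v^4\bar v_0/v_0^3$ gives
\begin{equation}
P'=4\epsilon\,\bar u_0\bar v_0\big(\hat v^3\bar{\hat u}-\hat u^3\bar{\hat v}\big)+(\bar\beta-3\beta)(U-V),
\end{equation}
where $\beta=\bar u_0u_0'=-\bar v_0v_0'$ has modulus $\tfrac12s_0'\sqrt{xy}$. Applying Eq.~\eqref{eq:alg} to $(\hat u,\hat v)$, we find
\begin{equation}
|P'|\le2(s'+s_0')\,|Q| .
\label{eq:key2}
\end{equation}

The circular components of the template are $au^4$ and $av^4$. At each frequency, therefore,
\begin{align}
|d-h|^2&=2x^4|aU-g|^2+2y^4|aV-g|^2\label{eq:circ}\\
&\ge2m^3\big(x|aU-g|^2+y|aV-g|^2\big)\nonumber\\
&=2m^3\big(|aP-g|^2+|aQ|^2\big).\nonumber
\end{align}
Take $w=2m^3\lambda_2$. Equations \eqref{eq:Kuse} and \eqref{eq:key2}, followed by the Cauchy--Schwarz inequality, yield
\begin{align}
\min_c\|g-ca\|_w&\le\|g-aP\|_w+K_0\|aQ\|_w\nonumber\\
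&\le\sqrt{1+K_0^2}\;\|d-h\| ,
\end{align}
which is Eq.~\eqref{eq:gen}.

Since $|u|^2+|v|^2=x+y$, one of $|U|$ and $|V|$ is at least 1 and the other at most 1. Thus $|a|$ lies between $|aU|$ and $|aV|$, and
\begin{equation}
\big||a|-|g|\big|\le\max\big(|aU-g|,\,|aV-g|\big).
\end{equation}
With Eq.~\eqref{eq:circ}, this proves Eq.~\eqref{eq:genamp}.

If $h=d$, then $aU=aV=g$. It follows that $Q=0$, so $P=g/a$ is constant by Eq.~\eqref{eq:key2}, and $|P|=1$ by Eq.~\eqref{eq:genamp}. Conversely, if $g/a$ is a constant phase, the path $(u_0,v_0)$ with a constant shift of $\gamma$ reproduces $d$. None of these steps uses a common noise shape.

For a common noise shape and constant polarisation, $s_0=0$ and $K_0=K$. Moreover $m=(1-C)/2$ and
\begin{equation}
\rho^2\le2(x^4+y^4)\int\lambda_1|g|^2df ,
\end{equation}
with $8(x^4+y^4)=1+6C^2+C^4$. The match of $g$ with any carrier is at most $\FF_{\rm A}$. Dividing Eq.~\eqref{eq:gen} by $\rho^2$ then gives Eq.~\eqref{eq:ecc}.

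\paragraph*{\textbf{Robustness against waveform-model details.}}

Implemented models adjust the remnant spin of the carrier and may satisfy minimal rotation only approximately \cite{Hannam,Pratten}. An error in $\gamma$ multiplies both polarisations by the same phase, so it can be absorbed into $a$. Theorems 2 and 3 and Eq.~\eqref{eq:anynet} then hold exactly for the adjusted carrier. Suppose that A is instead a separate aligned-spin model, such as {\tt IMRPhenomD}, and that each adjusted carrier has match at least $\cos\varepsilon$ with one of its members. The triangle inequality for angles gives $D\ge\Delta_{\rm A}-\rho\sin\varepsilon$. The positive part of this quantity then replaces $\Delta_{\rm A}$ in Eq.~\eqref{eq:main}.

The weak-precession limit does not rely on twisting up. Consider an aligned-spin binary, with all its multipoles, that orbits in the mirror plane of the signal. Perturb it by in-plane spins and an orbital tilt, denoted together by $\xi$. The reflection reverses $\xi$ and preserves $h_+$. If the waveform depends smoothly on $\xi$, then $h_+$ changes only at order $|\xi|^2$. The right side of Eq.~\eqref{eq:quad} is at least $(1-\Gamma^2)X^2$, so
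\begin{equation}
\|d-h(\xi)\|\ge\sqrt{1-\Gamma^2}\,\|d-h(0)\|-O(|\xi|^2).
\end{equation}
This local statement has the same factor as Eq.~\eqref{eq:anynet} at $K=0$.

\end{document}
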